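\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ALCH}{\mathcal{A}_{\mathit{LCH}}}
\newcommand{\Sh}{\mathbf{Sh}^\bullet_{\Lambda}}
\newcommand{\ShO}{\Sh(M\times\R,\K)_0}
\newcommand{\CHD}{\mathbf{CHD}(\Lambda,\cE;\K)}
\newcommand{\RHom}{R\mathcal{H}\mathit{om}}
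\newcommand{\muhom}{\mu\mathit{hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Cyl}{Cyl}

\begin{document}
\title[Augmentations and sheaves in arbitrary dimension]{Augmentations and sheaves for Legendrians of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda\subset J^1M$ be a closed Legendrian of any dimension whose front has only cusp edge singularities. We extend the Rutherford--Sullivan construction of sheaves from augmentations to a quasi-equivalence of dg-categories. Its target consists of all constructible sheaves on $M\times\R$ that have singular support in $\Lambda$ and vanish for $z\ll0$. We also prove, over $\Z/2$ and for subanalytic triangulations, their conjecture that the simplicial DGA is stable tame isomorphic to the Legendrian contact homology DGA in every dimension. It follows that, in characteristic $2$, rank $r$ representations of the latter DGA correspond bijectively to sheaves of microlocal rank $r$.
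\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A closed Legendrian $\Lambda$ in a $1$-jet space $J^1M=T^*M\times\R$ has two much studied invariants. The Legendrian contact homology DGA, $\ALCH(\Lambda)$, is defined by counting holomorphic disks \cite{Ch,EES}. The dg-derived category $\Sh(M\times\R,\K)$ of \cite{GKS,STZ} consists of bounded complexes of sheaves, with finite dimensional stalks over a field $\K$, whose singular support lies in the zero section together with the rays through $(x,z;y,-1)$, $(x,y,z)\in\Lambda$. We write $\ShO$ for the full subcategory of complexes that are acyclic for $z\ll0$. For links in $J^1\R$, its objects of microlocal rank $1$ correspond to the augmentations of $\ALCH(\Lambda)$ \cite{NRSSZ}.

Suppose that $\Lambda$ has mild front singularities, meaning cusp edges only. Rutherford and Sullivan \cite{RS} associate a simplicial DGA, $\cA(\Lambda,\cE)$, to a compatible simplicial decomposition $\cE$ of $M$. Their main theorem gives, when $\dim\Lambda=2$, a map from the set of its augmentations to the set of sheaves. In that dimension $\cA(\Lambda,\cE)$ is stable tame isomorphic to $\ALCH(\Lambda)$ over $\Z/2$ \cite{RuSu}. They ask whether their map comes from a functor and whether it can be twisted by local systems on $\Lambda$. They also make two conjectures: that for $M=\R^2$ and $\K=\Z/2$ the map reaches every sheaf of microlocal rank $1$ that is acyclic at infinity, and that the two DGAs are stable tame isomorphic in all dimensions.

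Our first theorem answers both questions and proves the first conjecture, for every $M$ and in every dimension. It involves an explicit dg-category $\CHD$ of twisted chain homotopy diagrams. Among its objects are the rank $r$ representations of $\cA(\Lambda,\cE)$, which are augmentations twisted by a rank $r$ local system on $\Lambda$; see Section \ref{sec:reps}.

\begin{theorem}\label{thm:main}
Let $\Lambda\subset J^1M$ be a closed Legendrian of any dimension with mild front singularities, a $\Z$-valued Maslov potential, and a compatible simplicial decomposition $\cE$. For any field $\K$ there is a quasi-equivalence
\[
\Phi:\CHD\rightarrow\ShO
\]
with the following properties.
\begin{enumerate}
\item For each $r\geq1$, it induces a bijection from equivalence classes of rank $r$ representations of $\cA(\Lambda,\cE)$ to isomorphism classes of sheaves of microlocal rank $r$.
\item A sheaf comes from an augmentation exactly when it has microlocal rank $1$ and trivial microlocal monodromy. The last condition is automatic for $\K=\Z/2$.
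\item When $\dim\Lambda=2$, the sheaf assigned to an augmentation is isomorphic to the one constructed in \cite[Theorem 1.1]{RS}.
\end{enumerate}
\end{theorem}

Our second theorem concerns the second conjecture. A mild front is called generic if it is self-transverse in the sense of Definition \ref{def:generic}; this holds after a small perturbation.

\begin{theorem}\label{thm:dga}
Let $\Lambda\subset J^1M$ be a closed Legendrian of any dimension with generic mild front and a $\Z$-valued Maslov potential. Then $\Lambda$ has a compatible simplicial decomposition $\cE$ such that $\cA(\Lambda,\cE)$ and $\ALCH(\Lambda)$ are stable tame isomorphic over $\Z/2$, also when coefficients in the fundamental groupoid of $\Lambda$ are included. If $M$ and $\Lambda$ are real analytic, then every subanalytic compatible decomposition has this property.
\end{theorem}

Combining the two theorems gives:

\begin{corollary}\label{cor:main}
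Let $\Lambda\subset J^1M$ be a closed Legendrian with a $\Z$-valued Maslov potential that is Legendrian isotopic to one with mild front singularities. Let $\K$ have characteristic $2$. Then equivalence classes of rank $r$ representations of $\ALCH(\Lambda)$ are in bijection with isomorphism classes of microlocal rank $r$ objects of $\ShO$. In particular, homotopy classes of augmentations $\ALCH(\Lambda)\to\Z/2$ are in bijection with isomorphism classes of microlocal rank $1$ objects over $\Z/2$.
\end{corollary}

The hypothesis on the front holds when $\Lambda$ and $M$ are orientable surfaces \cite{En}, and in any dimension when there is no homotopy theoretic obstruction \cite{AG}. Section \ref{sec:closing} lists what we do not prove.

\subsection{Overview and organization}

The argument has the following shape.
\[
\framebox{$\begin{array}{c}\mbox{Reps.\ of}\\ \ALCH(\Lambda)\end{array}$}\simeq
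\framebox{$\begin{array}{c}\mbox{Reps.\ of}\\ \cA(\Lambda,\cE)\end{array}$}\subset
\framebox{$\CHD$}\simeq
\framebox{$\ShO$}
\]
Section \ref{sec:simplicial} recalls the simplicial DGA. Section \ref{sec:CHD} defines $\Phi$, and Section \ref{sec:equiv} proves Theorem \ref{thm:main} by classifying sheaves above the star of a simplex and gluing.

The proof of Theorem \ref{thm:dga} does not use sheaves, and it does not compute the differential of $\ALCH(\Lambda)$. In Section \ref{sec:local} we show that three axioms determine a DGA up to stable tame isomorphism. They concern locality, the linear terms, and one family of quadratic terms. In Section \ref{sec:trees} we rescale the $z$-coordinate by a function on $M$ so that $\ALCH(\Lambda)$ satisfies these axioms.

\subsection{Related works}

The closest works are \cite{RS} and \cite{RuSu}. The functor $\Phi$ is a sheaf version of the generalized mapping cylinder of \cite{RS}, where the use of local systems is also suggested. For surfaces, the mod $2$ comparison of DGAs is proved in \cite{RuSu} by enumerating flow trees, and swallow tails are allowed there. In dimension one, see also \cite{CNS,ABS}.

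For $M=\R^n$, the results of \cite{GPS,EL,AE} identify sheaves with modules over a loop space version of $\ALCH(\Lambda)$, with no condition on the front. That case of Corollary \ref{cor:main} should therefore not be considered new. These works do not address the simplicial DGA or stable tame types, and we do not use them. Asplund \cite{As} proves a descent theorem for Chekanov--Eliashberg algebras under decompositions of Weinstein manifolds.

For general $M$, Liu \cite{Liu} proves a Morita equivalence between a partially wrapped contact Fukaya category and a wrapped sheaf category. He remarks, citing \cite{Gao,GL}, that the correspondence between augmentations and sheaves itself fails in $J^1S^2$. Those articles find that a certain map, from augmentations of a link conormal to sheaves on $\R^3$ modulo local systems, is not onto. Corollary \ref{cor:main} applies to conormal tori and shows that no failure occurs for $\Sh(S^2\times\R,\K)_0$. We have not compared the two constructions.

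Several techniques below are borrowed. The gluing in Section \ref{sec:glue} is the twisting cochain argument of Toledo and Tong \cite{TT}. Lemma \ref{lem:block} uses Chekanov's cancellation of generators \cite{Ch}, and Proposition \ref{prop:unique} is an acyclic carrier argument. Confining disks by making a front steep goes back to Fuchs \cite{Fu}, and was done for flow trees along a hypersurface by Harper and Sullivan \cite{HS}.

\section{The simplicial DGA and its representations}\label{sec:simplicial}

In Sections \ref{sec:mild} and \ref{sec:DGA} we recall definitions from \cite[Section 2]{RS}. Representations are defined in Section \ref{sec:reps}.

\subsection{Mild fronts and compatible decompositions}\label{sec:mild}

Let $M$ be a manifold without boundary, of dimension $n\geq1$. Write points of $\Lambda$ as $p=(\pi(p),y(p),z(p))$, where $\pi:\Lambda\to M$ is the base projection. The front is {\bf mild} if near each $p\in\Lambda$ it has one of the forms
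\[
\{z=a_p\},\qquad\{t_p\geq0,\ z=a_p\pm t_p^{3/2}\}.
\]
Here $a_p,t_p$ are smooth functions near $\pi(p)$, with $t_p=0$ and $dt_p\neq0$ at $\pi(p)$. In the second case $p$ is a {\bf cusp point}. A Maslov potential $\mu$ is a locally constant integer function on the non-cusp points, larger by $1$ on the upper side of each cusp edge than on the lower side.

Let $\cE$ be a simplicial decomposition of $M$ with ordered vertices. Its open simplices are written $e_I$, where $I=(i_0<\dots<i_m)$. A {\bf cell} above $e_I$ is a component of $\pi^{-1}(e_I)$. The decomposition is {\bf compatible} with $\Lambda$ if the following hold.
\begin{enumerate}
\item Each cell projects homeomorphically to its simplex. It consists either of cusp points (a {\bf cusp cell}) or of non-cusp points (a {\bf sheet}).
\item For sheets $S,T$ above $e_I$, the sign of the height difference $z_S-z_T$ is constant (possibly $0$).
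\item If $J\subset I$, each sheet above $e_J$ lies in the closure of exactly one sheet above $e_I$, and the other sheets above $e_I$ meet in pairs at cusp cells above $e_J$.
\end{enumerate}
Since $\pi$ is proper with finite fibers, the closure of a cell projects homeomorphically to a closed simplex.

Let $U_I$ be the open star of $e_I$. Then $\pi^{-1}(U_I)$ is the disjoint union of the contractible open stars $\St(P)$ of the cells $P$ above $e_I$. The star of a sheet $S$ is a graph over $U_I$, and we denote it by $S$ as well. The star of a cusp cell $C$ contains, above each simplex of $U_I$, either nothing, one cusp cell, or two sheets of different heights. Its non-cusp points thus form an upper part $C_u$ and a lower part $C_l$. We call the sets $S$, $C_u$, $C_l$ the {\bf branches} above $U_I$.

\begin{definition}\label{def:generic}
For $x\in M$, divide $\pi^{-1}(x)$ into clusters of points of equal height, and choose a point $p_0$ in each cluster. A mild front is {\bf generic} if, for every $x$, the following functions have linearly independent differentials at $x$: the $t_p$ for all cusp points $p$ above $x$, and the $a_p-a_{p_0}$ for $p\neq p_0$ in the cluster of $p_0$.
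\end{definition}

This is a multi-transversality condition, open and dense among mild Legendrians. It is used only in Sections \ref{sec:local} and \ref{sec:trees}. For a generic front, condition (2) holds for cusp cells too. [If two cells have equal height above a point of $e_I$, then by genericity their branches occur in both orders above simplices of $U_I$. Applying (2) and taking closures gives both weak inequalities on all of $e_I$.]

\subsection{The simplicial DGA}\label{sec:DGA}

The algebra $\cA(\Lambda,\cE)$ is free over $\Z$ on generators $m^I_{S,T}$, one for each pair of sheets above $e_I$ with $z_S>z_T$. The grading is
\[
|m^I_{S,T}|=\mu(S)-\mu(T)+\dim e_I-1.
\]
For $J\subset I$, let $M_I(e_J)$ be the following matrix indexed by the sheets above $e_I$. The generators of $e_J$ occupy the positions given by (3). If $e_J$ is a vertex and $S,T$ are the upper and lower sheets meeting at a cusp above it, the $(S,T)$-entry is $1$. The remaining entries vanish. Let $\Theta_I$ be diagonal with entries $(-1)^{\mu(S)}$. The differential satisfies, for $J=(j_0,\dots,j_m)\subset I$,
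\begin{equation}\label{eq:diff}
\partial M_I(e_J)=\Theta_I\sum_{k=0}^m(-1)^k\Big(M_I(e_{j_0\dots j_k})M_I(e_{j_k\dots j_m})-M_I(e_{J\setminus j_k})\Big),
\end{equation}
where the empty simplex contributes $0$. The case $J=I$ is the definition. The general case and the identity $\partial^2=0$ are proved in \cite[Section 2.3]{RS}.

\subsection{Paths and representations}\label{sec:reps}

A Reeb chord has an upper and a lower endpoint in $\Lambda$. So does $m^I_{S,T}$, if we use the points of $S$ and $T$ above the barycenter of $e_I$. A {\bf path word} is a word in the generators together with homotopy classes of paths in $\Lambda$. There is one path from the lower endpoint of each letter to the upper endpoint of the next, and one more at each end of the word.

Both differentials refine to sums of path words. For $\ALCH(\Lambda)$ the paths are the boundary arcs of the disks. In (\ref{eq:diff}), the $(S,T)$-entry of $M_I(e_J)$ is given paths in $\overline S$ and $\overline T$; for an entry $1$ these join at the cusp point. As closed cells are contractible, the identities of Section \ref{sec:DGA} remain valid. This is what we mean by coefficients in the fundamental groupoid. A stable tame isomorphism is then built from stabilizations, slides of endpoints along paths, and substitutions $b\mapsto b+u$, where $u$ is a sum of path words with the same endpoints as $b$ and not involving $b$. Forgetting the paths gives an ordinary stable tame isomorphism.

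\begin{definition}
A {\bf representation of rank $r$} consists of a rank $r$ local system $W$ on $\Lambda$ and linear maps $\epsilon(b):W_p\to W_q$, one for each generator $b$ with upper and lower endpoints $p,q$. We require $\epsilon(b)=0$ for $|b|\neq0$, and $\epsilon\circ\partial=0$. Path words are evaluated from left to right, using parallel transport.

Two representations are {\bf equivalent} if, after an isomorphism of their local systems, $\epsilon-\epsilon'=K\circ\partial$ for some $(\epsilon,\epsilon')$-derivation $K$ of degree $1$.
\end{definition}

Augmentations are the representations on the constant local system $\K$. Equivalence classes are invariant under stable tame isomorphism. [For a stabilization $\partial x=y$, any change in $\epsilon(x)$ is absorbed by the value $K(y)$.]

\section{Twisted chain homotopy diagrams}\label{sec:CHD}

Section \ref{sec:models} introduces model sheaves above stars. In Section \ref{sec:functor} we define $\CHD$ and $\Phi$, and in Section \ref{sec:compare} we relate them to representations and to \cite{RS}.

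\subsection{Model sheaves}\label{sec:models}

For a branch $B$ above $U_I$, consider the open set $\{(\pi(p),z)\mid p\in B,\ z>z(p)\}$. Let $L_B$ be its constant sheaf, extended by zero to $U_I\times\R$ and placed in degree $-\mu(B)$. This defines $L_S$ for each sheet $S$ above $e_I$. For a cusp cell $C$, let $L_C$ be the complex $L_{C_u}\hookrightarrow L_{C_l}$. For sheets with $z_S>z_T$ there is an inclusion $\iota_{ST}:L_S\to L_T$ of degree $\mu(S)-\mu(T)$.

Given finite dimensional graded vector spaces $W=(W_P)$ indexed by the cells above $e_I$, let $\cV_W$ be the graded sheaf $\bigoplus_PW_P\otimes L_P$. Let $\gamma_I$ be the differential on it induced by those of the $L_C$. Define spaces of maps $\cV_W\to\cV_{W'}$ by
\[
\cN_I=\bigoplus_{z_S>z_T}\Hom(W_S,W'_T)\otimes\iota_{ST},\qquad
\cH_I=\cN_I\oplus\bigoplus_P\Hom(W_P,W'_P)\otimes\mathit{id}.
\]
The last summand is the {\bf diagonal part}. The maps in $\cH_I$ are closed under composition and commute with $\gamma_I$ in the graded sense. Those in $\cN_I$ form a nilpotent ideal.

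If $W$ is a graded local system on $\Lambda$, take $W_P$ to be its sections over $\St(P)$. Then $\cV_W$ is defined on all of $M\times\R$: its stalk at $(x,z)$ is the sum of the $W_p[\mu(p)]$ over the non-cusp points $p$ above $x$ with $z(p)<z$. For $J\subset I$, restriction to $U_I\times\R$ preserves diagonal parts, and
\begin{equation}\label{eq:restrict}
\cH_J\subset\cH_I,\qquad\cN_J\subset\cN_I,\qquad\gamma_J-\gamma_I\in\cN_I.
\end{equation}
Note that $\cV_W$ vanishes above $U_I$ for all but finitely many $I$.

\subsection{The dg-category and the functor $\Phi$}\label{sec:functor}

Let $\cV,\cV'$ be graded sheaves on $M\times\R$. A {\bf cochain} $\xi$ of degree $d$ assigns to each $I=(i_0,\dots,i_m)$ a map $\xi_I:\cV\to\cV'$ of degree $d-m$, defined on $U_I\times\R$. Put
\[
(\check d\xi)_I=\sum_{k=0}^m(-1)^{k+1}\xi_{I\setminus i_k},\qquad
(\zeta\xi)_I=\sum_{k=0}^m(-1)^{k\deg\zeta}\,\zeta_{i_k\dots i_m}\circ\xi_{i_0\dots i_k}.
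\]
Let $\Cyl(\cV)=\bigoplus_Ie_I\otimes\cV_{U_I\times\R}$, where the subscript denotes extension by zero and $e_I$ has degree $-m$. Define
\begin{align*}
\bar\partial(e_I\otimes v)&=\sum_k(-1)^{m-k}e_{I\setminus i_k}\otimes v,\\
\widehat\xi(e_I\otimes v)&=(-1)^{dm}\sum_ke_{i_k\dots i_m}\otimes\xi_{i_0\dots i_k}(v).
\end{align*}
Then $\bar\partial^2=0$, the assignment $\xi\mapsto\widehat\xi$ is injective, and
\begin{equation}\label{eq:hat}
\widehat\zeta\,\widehat\xi=\widehat{\zeta\xi},\qquad
\bar\partial\widehat\xi-(-1)^d\widehat\xi\bar\partial=\widehat{\check d\xi}.
\end{equation}
[In the second identity, the terms that omit a vertex after the splitting point cancel, and the others form $\check d\xi$.] Hence the product is associative and $\check d$ is a derivation of square zero.

\begin{definition}
A {\bf twisted chain homotopy diagram} is a pair $(W,\tau)$, where $W$ is a local system of finite dimensional graded vector spaces on $\Lambda$ and $\tau$ is a degree $1$ cochain from $\cV_W$ to itself. We require $\tau_i-\gamma_i\in\cN_i$ for vertices, $\tau_{ij}\in\cN_{ij}$ for edges, $\tau_I\in\cH_I$ for the other simplices, and
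\begin{equation}\label{eq:MC}
\check d\tau+\tau\tau=0.
\end{equation}
These are the objects of $\CHD$. The morphisms from $(W,\tau)$ to $(W',\tau')$ are the cochains with $\xi_I\in\cH_I$ for all $I$, with differential
\[
\nabla\xi=\check d\xi+\tau'\xi-(-1)^{\deg\xi}\xi\tau.
\]
\end{definition}

We have $(\nabla\xi)_I\in\cH_I$ by (\ref{eq:restrict}), since the two terms involving $\gamma_I$ cancel. By (\ref{eq:hat}), the formulas
\[
\Phi(W,\tau)=\big(\Cyl(\cV_W),\ \bar\partial+\widehat\tau\big),\qquad\Phi(\xi)=\widehat\xi
\]
define a dg-functor to complexes of sheaves.

\begin{lemma}\label{lem:vertex}
On $U_i\times\R$, the inclusion $(\cV_W,\tau_i)\to\Phi(W,\tau)$, $v\mapsto e_i\otimes v$, is a quasi-isomorphism. Moreover, $\Phi(W,\tau)\in\ShO$.
\end{lemma}

\begin{proof}
Consider a stalk above $e_J$, where $i\in J$. For faces $F\subset J$, set $a_F=1+\tau_F$ if $F$ is an edge and $a_F=\tau_F$ otherwise. Then (\ref{eq:MC}) says that the $a_F$ form a simplex diagram in the sense of \cite[Section 4.1]{RS}. The stalk of $\Phi(W,\tau)$ is its mapping cylinder, with the differential negated. It is shown in \cite[Section 4.2]{RS}, for simplices of any dimension, that each vertex includes quasi-isomorphically into the mapping cylinder when the edge maps are quasi-isomorphisms. Here they are unipotent.

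Up to shift, $L_P$ is quasi-isomorphic to the constant sheaf on $Z_P$, where
\[
Z_S=\{z>z_S\},\qquad Z_C=\{z_{C_l}<z\leq z_{C_u}\}.
\]
Away from the zero section its singular support is the cone over $\St(P)$; for the cusp, see \cite[Example 5.3.4]{KS}. Since $(\cV_W,\tau_i)$ is an iterated extension of shifts of the $L_P$, the second statement follows.
\end{proof}

\subsection{Representations as objects}\label{sec:compare}

\begin{proposition}\label{prop:reps}
The objects $(W,\tau)$ with $W$ of rank $r$ and concentrated in degree $0$ are in bijection with the rank $r$ representations of $\cA(\Lambda,\cE)$. Two of them are isomorphic in $H^0\CHD$ if and only if the representations are equivalent.
\end{proposition}

\begin{proof}
For degree reasons $\tau_I\in\cN_I$ when $\dim e_I\geq2$. Let $\epsilon(m^I_{S,T})$ be the coefficient of $\iota_{ST}$ in $\tau_I$. It can be non-zero exactly when $|m^I_{S,T}|=0$. On $U_I\times\R$, the map $\tau_J$ acts on each summand $W_C\otimes L_C$ by $\gamma_I$ if $J$ is a vertex and by $0$ otherwise. So the $I$-component of (\ref{eq:MC}) holds automatically on these summands. On the sheets, $\tau_J$ acts by the transpose of $\epsilon(M_I(e_J))$. Comparing with (\ref{eq:diff}), we see that (\ref{eq:MC}) is the equation $\epsilon\circ\partial=0$.

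The diagonal part of a degree $0$ cocycle $\xi$ is supported on vertices and is a map of local systems $W\to W'$. It is multiplicative in $\xi$ and vanishes on coboundaries. By nilpotence, $\xi$ is therefore invertible in $H^0$ if and only if its diagonal part is invertible.

Use the diagonal part to identify $W$ with $W'$, and write $\xi=1+\kappa$ with $\kappa_I\in\cN_I$. The cocycle equation becomes $\tau-\tau'=\check d\kappa+\tau'\kappa-\kappa\tau$. Let $K$ be the $(\epsilon,\epsilon')$-derivation with $K(M_I(e_I))=\Theta_I\kappa_I^T$. Since
\[
\Theta_I\,\epsilon(M_I(e_J))\,\Theta_I=(-1)^{\dim e_J-1}\epsilon(M_I(e_J)),
\]
applying $K$ to (\ref{eq:diff}) shows that this equation is $\epsilon-\epsilon'=K\circ\partial$.
\end{proof}

\begin{proposition}\label{prop:surface}
Let $\dim\Lambda=2$, and let $\tau$ correspond to an augmentation $\epsilon$. Then $\Phi(\K,\tau)$ is isomorphic to the sheaf assigned to $\epsilon$ in \cite{RS}.
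\end{proposition}

\begin{proof}
We use the notation of \cite[Section 6]{RS}. There $M$ is divided into cells $h(e_I,e_J)\subset U_J$, for $I\subset J$. The stalk at a stratum $s$ above $h(e_I,e_J)$ is the mapping cylinder of a simplex diagram on $\overline{e_I}$ with underlying space $X(s)=Y(s)\oplus Z(s)$.

The space $X(s)$ is the stalk of the quotient of $\cV_\K$ obtained by replacing $L_C$ with its cohomology sheaf, for each cusp cell $C$ above $e_J$. By their definitions, the generization maps of $X$ and the face maps of the diagram are those induced on this quotient by $\cV_\K$ and by the $a_F$ of Lemma \ref{lem:vertex}. The quotient map is a quasi-isomorphism for each vertex differential.

Let $U'_F\subset U_F$ be the open set formed by the $h(e_I,e_J)$ with $F\subset I$. The subcomplex $\bigoplus_Fe_F\otimes(\cV_\K)_{U'_F\times\R}$ of $\Phi(\K,\tau)$ then maps onto the sheaf of \cite{RS}, up to the overall sign of the differential. Both the inclusion and this map are quasi-isomorphisms, as is seen on stalks by including a vertex of $e_I$.
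\end{proof}

\section{Equivalence of categories}\label{sec:equiv}

We classify sheaves above a star in Section \ref{sec:star}, and prove Theorem \ref{thm:main} in Section \ref{sec:glue}. The decomposition $\cE$ need not be smooth.

\subsection{Sheaves above a star}\label{sec:star}

We use the following results from \cite{KS}. Here $F$ is a bounded complex, $L$ is cohomologically constructible, and $D'L=\RHom(L,\K)$.
\begin{enumerate}
\item[(S1)] The cone of $D'L\otimes F\to\RHom(L,F)$ is the direct image of $\muhom(L,F)$ from the cosphere bundle, and $\muhom(L,F)$ is supported in $SS(L)\cap SS(F)$ [4.4.2, 5.4.10].
\item[(S2)] The stalk $H^0\muhom(L,F)_p$ is the space of morphisms $L\to F$ in the derived category localized at the covector $p$ [6.1.2].
\item[(S3)] Suppose that, near $p$, the sheaf $L$ is simple along a smooth conic Lagrangian containing $SS(F)$. Then $F\cong V\otimes L$ in this localization, for a graded vector space $V$ [6.6.1, 7.2.1, Section 7.5].
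\item[(S4)] If a complex on $U_I$ has locally constant cohomology on each simplex, its derived sections restrict isomorphically to its stalk at any point of $e_I$ [8.1.4].
\end{enumerate}

Let $\cG(F,F')$ be the derived direct image of $\RHom(F,F')$ under projection along $\R$. All of our complexes are locally constant for large $|z|$, so proper base change applies to this projection.

\begin{lemma}\label{lem:hom}
For cells $P,Q$ above $e_I$, the complex $\cG(L_P,L_Q)$ has locally constant cohomology on each simplex. The space $\Ext^*(L_P,L_Q)$ has basis $\mathit{id}$ if $P=Q$, has basis $\iota_{PQ}$ if $P,Q$ are sheets with $z_P>z_Q$, and vanishes otherwise.
\end{lemma}

\begin{proof}
We ignore shifts. Near a point of its boundary, $Z_P$ is topologically a half-space, or a half-open quadrant times a Euclidean space. Hence $\RHom(L_P,L_P)=\K_{\overline{Z_P}}$ and $D'L_P=\K_{Z'_P}$, where
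\[
Z'_S=\{z\geq z_S\},\qquad Z'_C=\{z_{C_l}\leq z<z_{C_u}\}.
\]
For $P\neq Q$ the stars are disjoint, so (S1) gives $\RHom(L_P,L_Q)=\K_{Z'_P\cap Z_Q}$. Above each simplex these sets are trivial bundles of intervals, which proves the first claim.

By (S4), we may compute $\Ext^*$ on the vertical line above a point of $e_I$. For $P=Q$ the fiber is a closed ray or a point. For $P\neq Q$ it is empty if either cell is a cusp cell. Otherwise it is $[z_P,\infty)\cap(z_Q,\infty)$. A closed ray contributes $\K$, while an open ray, extended by zero, contributes $0$.
\end{proof}

\begin{lemma}\label{lem:generate}
Let $x\in e_I$, let $B$ be a neighborhood of $x$, and let $F\in\Sh(B\times\R,\K)_0$. After shrinking $B$, the complex $F$ lies in the triangulated subcategory generated by the $L_P$ with $P$ above $e_I$.
\end{lemma}

\begin{proof}
We induct on the number of points of $\pi^{-1}(x)$ whose rays lie in $SS(F)$. If there are none, $F$ is locally constant near the line $\{x\}\times\R$, and so vanishes there.

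Otherwise choose such a point $p$ of least height $z_0$, and let $P$ be its cell. The line is non-characteristic for $F$. So the restriction of $F$ to it is locally constant away from finitely many points, and its downward generization maps are isomorphisms. It vanishes below $z_0$, hence also at $z_0$. It follows that $R\Gamma(\{x\}\times[z_0,\infty);F)=0$.

Thus $D'L_P\otimes F$ has no cohomology on the line when $P$ is a sheet. The same is true when $P$ is a cusp cell, because then $Z'_P$ misses the line. The ray of $p$ is the only ray of $SS(L_P)$ over the line, so (S1) gives
\[
\cG(L_P,F)_x\cong\muhom(L_P,F)_p.
\]

By (S2) and (S3), after shrinking $B$ there is a morphism $V\otimes L_P\to F$ on $B\times\R$ that is an isomorphism at $p$. Here $V$ is finite dimensional: up to shift, it is the cone of a generization map of $F$ at a nearby smooth point of the front. The cone of this morphism lies in $\Sh(B\times\R,\K)_0$ and has one ray fewer above $x$.
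\end{proof}

Call a complex on $U_I\times\R$ {\bf standard} if it has the form $(\cV_W,\gamma_I+a)$ with $a\in\cH_I$. Call it {\bf minimal} if in addition $a\in\cN_I$.

\begin{proposition}\label{prop:star}
\begin{enumerate}
\item For two standard complexes, the map from the complex $\cH_I$ to their derived $\Hom$ is a quasi-isomorphism.
\item Every object of $\Sh(U_I\times\R,\K)_0$ is isomorphic to a minimal standard complex.
\end{enumerate}
\end{proposition}

\begin{proof}
A standard complex is filtered by height, with subquotients $W_P\otimes L_P$ in which $W_P$ is a complex of vector spaces. So (1) follows from Lemma \ref{lem:hom}. By (1), the standard complexes are closed under shifts and cones, up to isomorphism.

Let $F,F'\in\Sh(U_I\times\R,\K)_0$. Applying Lemmas \ref{lem:hom} and \ref{lem:generate} at every point of $U_I$ shows that $\cG(F,F')$ has locally constant cohomology on each simplex. Fix $x\in e_I$. By (S4), passing to germs along $\{x\}\times\R$ is fully faithful. The germ of $F$ is isomorphic to that of a standard complex by Lemma \ref{lem:generate}, so $F$ itself is isomorphic to a standard complex.

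Finally, if the diagonal part of $a$ is non-zero, then some component of $a$ is an isomorphism between two shifted copies of some $L_P$. Gaussian elimination removes these copies and gives a smaller standard complex. Repeating this gives a minimal one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:glue}
\

\medskip
\noindent{\bf Step 1: $\Phi$ is fully faithful on cohomology.}
Let $\Phi(W',\tau')\to F$ be an injective resolution. Then
\[
\Hom(\Phi(W,\tau),F)=\prod_I\Hom_{U_I\times\R}(e_I\otimes\cV_W,F).
\]
Filter this complex, and the morphism complex of $\CHD$, by vanishing on simplices of dimension less than $m$. The filtrations are finite and are preserved by $\Phi$. On the $I$-summand of the associated graded complexes, the map is, up to sign, composition with
\[
(\cV_{W'},\tau'_{i_m})\to\Phi(W',\tau')\to F.
\]
This is a quasi-isomorphism by Lemma \ref{lem:vertex} and Proposition \ref{prop:star} (1).

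\medskip
\noindent{\bf Step 2: The local system of a sheaf.}
Let $F\in\ShO$ be represented by a bounded below complex of injectives. For each vertex choose a quasi-isomorphism $u_i:(\cV_{W^i},\tau_i)\to F$ on $U_i\times\R$ from a minimal standard complex. On $U_{ij}\times\R$, the morphism $u_j^{-1}u_i$ is represented by a cocycle in $\cH_{ij}$.

Between minimal complexes, the diagonal part of a cocycle depends only on its class and is multiplicative. The diagonal parts of the $u_j^{-1}u_i$ are therefore invertible and satisfy the cocycle condition. They glue the spaces $W^i_P$ to a graded local system $W$ on $\Lambda$. We may now write $\cV_W$ for each $\cV_{W^i}$, and then $u_j^{-1}u_i$ has diagonal part $1$.

\medskip
\noindent{\bf Step 3: $\Phi$ is essentially surjective.}
Let $\theta$ be the cochain equal to the differential of $F$ on vertices and to $0$ elsewhere. It satisfies (\ref{eq:MC}). We extend the $\tau_i$ and $u_i$ to cochains of degrees $1$ and $0$ for which
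\[
R=\check d\tau+\tau\tau\qquad\mbox{and}\qquad E=\check du+\theta u-u\tau
\]
vanish. Define $\nabla$ as before, using $\theta$ for cochains with target $F$. For any $\tau$ and $u$, the Leibniz rule gives
\begin{equation}\label{eq:Bianchi}
\nabla R=0,\qquad\nabla E+uR=0.
\end{equation}

Suppose that $R$ and $E$ vanish on simplices of dimension less than $m$, where $m\geq1$. Let $\dim e_I=m$, and begin with $\tau_I=u_I=0$. Then $R_I\in\cH_I$. [For $m=1$ it equals $\tau_{i_0}-\tau_{i_1}$, and for $m\geq2$ no vertex terms occur.] By (\ref{eq:Bianchi}), the pair $(R_I,E_I)$ is a cocycle in the cone of
\[
u_{i_m}\circ\ :\ \cH_I\rightarrow\Hom_{U_I\times\R}\big((\cV_W,\tau_{i_0}),F\big),
\]
whose differential is $(\alpha,\beta)\mapsto(\nabla\alpha,\ \nabla\beta+(-1)^{\deg\alpha}u\alpha)_I$. This cone is acyclic by Proposition \ref{prop:star} (1). Setting $(\tau_I,u_I)=(\alpha,\beta)$ changes $(R_I,E_I)$ by the coboundary of $(\alpha,\beta)$. So we can achieve $R_I=E_I=0$ with $\tau_I\in\cH_I$.

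For an edge, $E_{ij}=0$ says that $1+\tau_{ij}$ represents $u_j^{-1}u_i$. Hence $\tau_{ij}\in\cN_{ij}$, and $(W,\tau)$ is an object of $\CHD$. Compose $\widehat u$ with the map $\Cyl(F)\to F$ that sums the vertex components. The result is a chain map $\Phi(W,\tau)\to F$ that restricts to $u_i$ on the subcomplex of Lemma \ref{lem:vertex}. It is therefore a quasi-isomorphism.

\medskip
\noindent{\bf Step 4: Microlocal rank.}
A sheaf has microlocal rank $r$ if the cone of its upward generization map across each sheet $S$ above an $n$-simplex is $\K^r[\mu(S)]$. For $\Phi(W,\tau)$ this cone is $W_S[\mu(S)]$, by Lemma \ref{lem:vertex}. Thus (1) follows from Proposition \ref{prop:reps}.

The local system $W$ of Step 2 is the microlocal monodromy of $F$, with the signs at cusps normalized by the models $L_C$. This gives (2). Statement (3) is Proposition \ref{prop:surface}.
\qed

\section{Local DGAs}\label{sec:local}

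From now on DGAs have $\Z/2$-coefficients and the front is generic. Section \ref{sec:block} gives a criterion for stable tame isomorphism. In Sections \ref{sec:axioms} and \ref{sec:unique} we use it to characterize the simplicial DGA by axioms. Paths are suppressed from the notation; we indicate at each stage which paths are meant.

\subsection{Block triangular maps}\label{sec:block}

Suppose that the finitely many generators of a free DGA $\cA$ are divided into linearly ordered blocks, and that the generators in each block have common endpoints. Let $V_\alpha$ be the span of a block, and let $\cA_{<\alpha}$ be the unital subalgebra generated by the earlier blocks. Call $\cA$ {\bf block triangular} if $\partial V_\alpha\subset V_\alpha\oplus\cA_{<\alpha}$. The first component then makes $V_\alpha$ a complex.

\begin{lemma}\label{lem:block}
Let $\cA,\cB$ be block triangular, with blocks $V_\alpha,V'_\alpha$ indexed by the same ordered set. Suppose that a DGA map $f:\cA\to\cB$ satisfies $f(V_\alpha)\subset V'_\alpha\oplus\cB_{<\alpha}$ and induces quasi-isomorphisms $V_\alpha\to V'_\alpha$. Then $\cA$ and $\cB$ are stable tame isomorphic.
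\end{lemma}

\begin{proof}
Assume inductively that, after a tame change of generators, $\cA_{<\alpha}$ is a stabilization of a sub-DGA $\cA^0_{<\alpha}$ by pairs $x,y$ with $\partial x=y$. The ideal generated by these pairs has a contracting homotopy $H$. [Find the first stabilizing letter in a word. If it is a $y$, replace it by the corresponding $x$; otherwise send the word to $0$.]

Choose a basis $x_i,y_i,v_j$ of $V_\alpha$ in which the differential of $V_\alpha$ is $x_i\mapsto y_i$, $v_j\mapsto0$. Write $\partial v_j=u_j+u_j'$, with $u_j\in\cA^0_{<\alpha}$ and $u'_j$ in the ideal; both are cycles. Replace $y_i$ by $\partial x_i$ and $v_j$ by $v_j+Hu_j'$, and add the new $v_j$ to $\cA^0$. This continues the induction. Thus $\cA$ is tame isomorphic to a stabilization of a DGA $\cA^0$ with blocks $H_*(V_\alpha)$.

Do the same for $\cB$. The composition $\cA^0\to\cA\to\cB\to\cB^0$ is given on each block by the isomorphism $H_*(V_\alpha)\to H_*(V'_\alpha)$ plus terms in earlier blocks. It is therefore a tame isomorphism.
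\end{proof}

Let $\cE'$ be the barycentric subdivision of $\cE$, with the barycenters ordered by increasing dimension. Its simplices are chains $\sigma=(I_0\subsetneq\dots\subsetneq I_m)$, and $\sigma\subset e_{I_m}$. We consider only the finitely many $\sigma$ contained in $\pi(\Lambda)$.

\begin{lemma}\label{lem:subdivide}
$\cA(\Lambda,\cE')$ is stable tame isomorphic to $\cA(\Lambda,\cE)$.
\end{lemma}

\begin{proof}
Put $\lambda\sigma=(\max I_0,\dots,\max I_m)$, interpreted as $0$ if a vertex is repeated. This order preserving simplicial map commutes with the boundary operator and with the Alexander--Whitney coproduct. Define $f(M_\sigma(\sigma))=M_{I_m}(\lambda\sigma)$. Then $f(M_\sigma(\sigma'))=M_{I_m}(\lambda\sigma')$ for every face $\sigma'$ of $\sigma$, so $f$ is a DGA map by (\ref{eq:diff}).

Index blocks by triples $(I,S,T)$, ordered first by $\dim e_I$ and then by the number of sheets strictly between $S$ and $T$. In $\cA(\Lambda,\cE)$ the block is $m^I_{S,T}$. In $\cA(\Lambda,\cE')$ it consists of the $m^\sigma_{S,T}$ with $\sigma\subset e_I$, with endpoints slid within $S$ and $T$. On this block $f$ is the map induced by $\lambda$ on the relative simplicial chains of $(\overline{e_I},\partial e_I)$. This is a quasi-isomorphism, and Lemma \ref{lem:block} applies.
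\end{proof}

\subsection{The axioms}\label{sec:axioms}

For $\sigma=(I_0\subsetneq\dots\subsetneq I_m)$, let $O_\sigma=U_{I_0}$. This is a neighborhood of $\overline\sigma$, and we call the branches above it {\bf $\sigma$-branches}. If $\sigma'$ is a face of $\sigma$, then $O_{\sigma'}\subset O_\sigma$ and each $\sigma'$-branch lies in a unique $\sigma$-branch.

A pair $(P,Q)$ of $\sigma$-branches is {\bf regular} if both are stars of sheets above $e_{I_0}$ and $z_P>z_Q$ there. It is a {\bf cusp pair} if it has the form $(C_u,C_l)$. It is {\bf essential} if it is of either kind. An essential pair restricts, above $O_{\sigma'}$, to an essential pair or to nothing.

Let $D_{PQ}\subset O_\sigma$ be the set above which $P$ and $Q$ both exist and $z_P>z_Q$. It is an open union of simplices of $\cE$. It contains $\overline\sigma$ if $(P,Q)$ is regular. Otherwise $D_{PQ}\cap\overline\sigma$ is the complement in $\overline\sigma$ of a non-empty closed face. Hence
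\begin{equation}\label{eq:Hc}
H_c^*(D_{PQ}\cap\overline\sigma)=\begin{cases}\Z/2\mbox{ in degree }0,&(P,Q)\mbox{ regular},\\0,&\mbox{otherwise.}\end{cases}
\end{equation}

Assign to a $\sigma$-branch $P$ the vector $(z_0,\dots,z_m,\mu(P))$. Here $z_k$ is the height of $\overline P$ above the barycenter of $e_{I_k}$, or $0$ if $\overline P$ has no point there. Order the $\sigma$-branches lexicographically by these vectors, breaking ties arbitrarily. Then $C_u>C_l$, and
\begin{equation}\label{eq:order}
\overline P\mbox{ is strictly higher than }\overline Q\mbox{ above some point of }\overline\sigma\quad\Longrightarrow\quad P>Q.
\end{equation}
[If the point lies in $e_{I_k}$, then both closures exist above $e_{I_j}$ for $j\leq k$, and the inequality holds weakly there.]

Now let $\cB$ be a free DGA on finitely many generators. Suppose that each generator $b$ has a {\bf carrier} $\sigma(b)\in\cE'$, an {\bf index} $\ind b\geq0$, and non-cusp endpoints $p,q$ above $O_{\sigma(b)}$, with
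\begin{equation}\label{eq:degree}
|b|=\mu(p)-\mu(q)+\ind b-1.
\end{equation}
There are two kinds of {\bf $\sigma$-letters}.
\begin{itemize}
\item Each generator whose carrier is a face of $\sigma$ is a $\sigma$-letter. Its {\bf type} is the pair of $\sigma$-branches containing $p$ and $q$.
\item For each cusp pair there is a letter $1_C$, of type $(C_u,C_l)$ and index $0$. It stands for the unit of $\cB$.
\end{itemize}

Let $\cB_\sigma(P,Q)$ be spanned by the non-empty words in $\sigma$-letters whose types have the form $(P,P_1),(P_1,P_2),\dots,(P_k,Q)$. Such a word is given the paths that stay in the stars above $O_\sigma$, which are unique up to homotopy. The positions of the letters $1_C$ are determined by $P$, $Q$ and the other letters, so $\cB_\sigma(P,Q)$ is a subspace of $\cB$. The length of a word always counts the letters $1_C$.

\begin{definition}
We call $\cB$ a {\bf local DGA} if the following hold for every $\sigma$.
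\begin{enumerate}
\item[(L1)] If a $\sigma$-letter $b$ has type $(P,Q)$, then $P>Q$ and $\partial b\in\cB_\sigma(P,Q)$.
\item[(L2)] Let $C_\sigma(P,Q)$ be the quotient of the complex $\cB_\sigma(P,Q)$ by the words of length at least $2$. If $(P,Q)$ is not essential, it is acyclic. If $(P,Q)$ is essential, counting letters of index $0$ defines a quasi-isomorphism $C_\sigma(P,Q)\to\Z/2$.
\item[(L3)] Let $(P,R)$ and $(R,Q)$ be regular, and let $b$ be a $\sigma$-letter of type $(P,Q)$ and index $0$. Then $\partial b$ contains an odd number of words $b_1b_2$ whose letters have index $0$ and types $(P,R)$ and $(R,Q)$.
\end{enumerate}
\end{definition}

\begin{observation}\label{ob:L2}
Axiom (L2) follows from two statements.
\begin{enumerate}
\item[(a)] The quotient of $C_\sigma(P,Q)$ by $1_C$, if that letter is present, has homology dual to (\ref{eq:Hc}) when graded by index.
\item[(b)] For essential $(P,Q)$, the differential in $C_\sigma(P,Q)$ of each letter of index $1$ has an even number of terms.
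\end{enumerate}
Indeed, (b) makes the count a chain map. By (a), the homology in the essential case is spanned by one letter of index $0$.
\end{observation}

\begin{lemma}\label{lem:Alocal}
$\cA(\Lambda,\cE')$ is a local DGA, where $m^\sigma_{S,T}$ has carrier $\sigma$ and index $\dim\sigma$.
\end{lemma}

\begin{proof}
Axiom (L1) follows from (\ref{eq:order}) and (\ref{eq:diff}), with the entries $1$ read as letters $1_C$. The complex in (a) is the cellular Borel--Moore complex of $D_{PQ}\cap\overline\sigma$. Statement (b) holds because an edge has two ends. Axiom (L3) follows from the vertex case of (\ref{eq:diff}), which reads $\partial M=M^2$.
\end{proof}

\subsection{Uniqueness}\label{sec:unique}

\begin{proposition}\label{prop:unique}
Any two local DGAs for $(\Lambda,\mu,\cE)$ are stable tame isomorphic.
\end{proposition}

\begin{proof}
{\bf Step 1: A common model.}
Introduce a symbol $[P,Q]$ for each essential pair of $\sigma$-branches. Let $\cR_\sigma(P,Q)$ be spanned by the composable words from $P$ to $Q$ in these symbols, with $\partial[P,Q]=\sum_R[P,R][R,Q]$. A cusp pair is composable with no essential pair, and a composite of regular pairs is regular. In particular $\partial^2=0$.

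For a local DGA $\cB$, define multiplicative maps $\kappa_\sigma:\cB_\sigma(P,Q)\to\cR_\sigma(P,Q)$. They send a letter of index $0$ and essential type to the symbol of its type, and every other letter to $0$. By (\ref{eq:degree}), a word in $\partial b$ whose letters all have index $0$ has length $2-\ind b$. So $\kappa_\sigma$ is a chain map, by (L3) when $\ind b=0$ and by (L2) when $\ind b=1$.

Filter both sides by word length. The filtrations are finite by (L1), and the graded pieces of $\cB_\sigma(P,Q)$ are sums of tensor products of the complexes $C_\sigma$. By (L2) and the K\"unneth formula, $\kappa_\sigma$ is a surjective quasi-isomorphism. Hence its kernel is acyclic.

If $\sigma'$ is a face of $\sigma$, then on words in $\sigma'$-letters we have $\kappa_\sigma=j\circ\kappa_{\sigma'}$. Here $j$ sends $[P',Q']$ to the symbol of the pair of $\sigma$-branches containing it if that pair is essential, and to $0$ otherwise. The map $j$ does not depend on $\cB$.

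\medskip
\noindent{\bf Step 2: A comparison map.}
Let $\cA$ and $\cB$ be local DGAs. Let the block $(\sigma,P,Q)$ consist of the generators with carrier $\sigma$ and type $(P,Q)$, with endpoints slid together within the stars. Order the blocks first by $\dim\sigma$ and then by the number of $\sigma$-branches between $P$ and $Q$. By (L1), each word in $\cA_\sigma(P,Q)$ or $\cB_\sigma(P,Q)$ is either a generator of this block or a word in earlier blocks. In particular both DGAs are block triangular.

We define $f:\cA\to\cB$ by induction on blocks, and on the index within a block. For $a$ in the block $(\sigma,P,Q)$ we require
\[
f(a)\in\cB_\sigma(P,Q),\qquad\partial f(a)=f(\partial a),\qquad\kappa_\sigma f(a)=\kappa_\sigma(a).
\]
By induction and the last paragraph of Step 1, $f(\partial a)$ is a cycle in $\cB_\sigma(P,Q)$ with image $\partial\kappa_\sigma(a)$. Choose $b\in\cB_\sigma(P,Q)$ of degree $|a|$ with $\kappa_\sigma(b)=\kappa_\sigma(a)$. Then $f(\partial a)+\partial b$ is a cycle in $\ker\kappa_\sigma$, so it equals $\partial b'$ for some $b'\in\ker\kappa_\sigma$. Put $f(a)=b+b'$.

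\medskip
\noindent{\bf Step 3: The map on blocks.}
The map that $f$ induces on $C_\sigma(P,Q)$ preserves the count in (L2), so it is a quasi-isomorphism. Filter this complex by the dimension of the carrier, placing $1_C$ at the bottom. The graded pieces of the map are the identity on $1_C$, the maps on blocks carried by proper faces of $\sigma$, and the map on the block $(\sigma,P,Q)$. By induction on $\dim\sigma$ and the five lemma, the last of these is a quasi-isomorphism. Now apply Lemma \ref{lem:block}.
\end{proof}

\section{Localizing the Legendrian contact homology DGA}\label{sec:trees}

In this section we isotope $\Lambda$ so that $\ALCH(\Lambda)$ becomes a local DGA. Section \ref{sec:prelim} recalls flow trees and reduces to the analytic case. Section \ref{sec:nbhd} constructs neighborhoods of the simplices, and Section \ref{sec:rescale} makes their boundaries impassable from inside. The axioms are checked in Section \ref{sec:verify}.

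\subsection{Preliminaries}\label{sec:prelim}

A {\bf point pair} is an element $(p,q)$ of the compact space $\Lambda\times_M\Lambda$. Its {\bf height} is $z(p)-z(q)$. The differential of the height, as a local function on $M$, is $y(p)-y(q)$. Reeb chords are the critical points of positive height. Their degree is given by (\ref{eq:degree}), using the Morse index.

We use the following from \cite[Theorem 1.1 and Sections 2--3]{Ek}, valid for mild fronts in any dimension. After a small perturbation of $\Lambda$, and for an open dense set of metrics, there are no flow trees with one positive puncture and negative formal dimension, and the differential of $\ALCH(\Lambda)$ counts the rigid ones. Each edge of such a tree is a path of point pairs of positive height. It follows the negative gradient of the height, directed away from the positive puncture. The vertices are of the following kinds.
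\begin{itemize}
\item A $1$-valent puncture, at a Reeb chord.
\item An {\bf end}, where $p=q$ is a cusp point.
\item A {\bf splitting} of $(p,q)$ into $(p,o)$ and $(o,q)$, where $p,o,q$ are distinct non-cusp points. This is a $Y_0$-vertex, or a $2$-valent puncture if one of the three is a puncture instead of an edge.
\item A $Y_1$-vertex, which is like a $Y_0$-vertex except that $o$ is a cusp point.
\item A switch, which is $2$-valent, with exactly one of $p,q$ a cusp point.
\end{itemize}
As in \cite{RuSu}, the word of a tree is read with $(p,o)$ before $(o,q)$.

We also use the basic properties of subanalytic sets from \cite{vdDM}: triangulation, stratification, curve selection, and Hardt triviality. The last is needed in the following form.
\begin{enumerate}
\item[(H)] Let $f$ be a bounded continuous subanalytic function on a relatively compact, locally closed subanalytic set $Z$. For all small $\delta>0$, the set $Z\cap\{0<f\leq\delta\}$ is a product with $(0,\delta]$. So its compactly supported cohomology vanishes.
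\end{enumerate}

\begin{lemma}\label{lem:analytic}
It suffices to prove the last sentence of Theorem \ref{thm:dga}.
\end{lemma}

\begin{proof}
Call the list of clusters above $x$, ordered by height and with cusp points marked, the pattern at $x$. If $\Lambda$ is analytic, the loci of constant pattern are subanalytic, and any subanalytic triangulation refining them is compatible.

In general, give $M$ an analytic structure and approximate $\Lambda=\Lambda_0$ by an analytic Legendrian $\Lambda_1$ \cite[Corollary 6.25]{CE}. Join them by a small isotopy $\Lambda_u$ through generic mild fronts. By Definition \ref{def:generic}, $\partial_u$ lifts locally to vector fields on $M\times[0,1]$ that annihilate the functions $t_p$ and $a_p-a_{p_0}$. These fields are tangent to the submanifolds of constant pattern, and so is the field obtained by patching them. Its flow therefore preserves patterns, and lifts to a homeomorphism $\Lambda_0\to\Lambda_1$ preserving cusp points and the order of heights. A compatible decomposition for $\Lambda_1$ pulls back to one for $\Lambda_0$ with the same simplicial DGA. Finally, the stable tame type of $\ALCH$ is an isotopy invariant \cite{EES}.
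\end{proof}

From now on $M$ and $\Lambda$ are analytic and $\cE$ is subanalytic. The germs $a_p,t_p$ are then taken to be analytic, which determines them uniquely. For a point pair of this original Legendrian we write
\[
g=z(p)-z(q),\qquad\eta=y(p)-y(q).
\]

\subsection{Neighborhoods of simplices}\label{sec:nbhd}

For each $\sigma$, choose a subanalytic $C^3$ function $\rho_\sigma\geq0$ with zero set $\overline\sigma$, equal to $1$ outside a compact set. Such functions exist by \cite{vdDM}.

\begin{lemma}\label{lem:curve}
There is $c>0$ such that no point pair with $0<g\leq c$ satisfies, at its base point $x$, a relation
\[
\eta+\sum_{\sigma\in A}\lambda_\sigma\,d\rho_\sigma+\sum_o\lambda_o\,dt_o=0
\]
in which $\lambda_\sigma\geq0$ and $\rho_\sigma(x)\leq c$ for all $\sigma\in A$. Here $A$ is any set of simplices, and $o$ runs over the cusp points above $x$.
\end{lemma}

\begin{proof}
Suppose not. Then for some fixed $A$, curve selection gives a subanalytic $C^1$ arc of point pairs, with parameter $u>0$, satisfying such a relation. Along it $g>0$, and $g$ and the $\rho_\sigma$ with $\sigma\in A$ tend to $0$ as $u\to0$. For small $u$ we have $\dot g>0$ and $\dot\rho_\sigma\geq0$. Also, the base point stays in one simplex of $\cE$, so $dt_o(\dot x)=0$. Since $\eta(\dot x)=\dot g$, the left side of the relation is positive on $\dot x$, a contradiction.
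\end{proof}

Given radii $r_\sigma>0$, let $N_\sigma=\{\rho_\sigma\leq r_\sigma\}$. For a non-empty set $A$ of simplices, put
\[
N_A=\bigcap_{\sigma\in A}N_\sigma,\qquad\Delta_A=\bigcap_{\sigma\in A}\overline\sigma,\qquad N^+_\sigma=\bigcup_{\Delta_A\subset\overline\sigma}N_A.
\]
The {\bf wall functions} at $x$ are the $t_o$ for cusp points $o$ above $x$, together with those $\rho_\sigma-r_\sigma$ that vanish at $x$.

\begin{lemma}\label{lem:nbhd}
There are radii $r_\sigma<c$ such that the following hold.
\begin{enumerate}
\item[(N1)] Each $N^+_\sigma$ is a compact subset of $O_\sigma$, and $N_A=\emptyset$ when $\Delta_A=\emptyset$.
\item[(N2)] If a point pair above $N^+_\sigma$ lies in $\sigma$-branches $(P,Q)$ and has $g\geq c$, then $P>Q$.
\item[(N3)] $H_c^*(D_{PQ}\cap N_\sigma^+)\cong H_c^*(D_{PQ}\cap\overline\sigma)$.
\item[(N4)] At each $x$, the wall functions and the functions $a_p-a_{p_0}$ of Definition \ref{def:generic} have independent differentials.
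\end{enumerate}
\end{lemma}

\begin{proof}
As the radii tend to $0$, the set $N_A$ shrinks to $\Delta_A$. So (N1) and (N2) hold for all small radii, by compactness and (\ref{eq:order}). Now choose the radii one at a time, subject to two conditions.

First, $r_\sigma$ should be a regular value of $\rho_\sigma$ on each stratum of a subanalytic stratification refining $\cE$ and the boundaries already chosen. This excludes finitely many values. It gives (N4), because the earlier functions on the list vanish along the stratum through $x$.

Second, $r_\sigma$ should be small enough for (H) to apply to $\rho_\sigma$ on every set obtained by intersecting some $D_{PQ}$ with closed simplices and with neighborhoods already chosen. In $D_{PQ}\cap N_A$ we can then replace each $N_\sigma$ by $\overline\sigma$, in reverse order of choice, without changing $H^*_c$. Thus restriction $H_c^*(D_{PQ}\cap N_A)\to H_c^*(D_{PQ}\cap\Delta_A)$ is an isomorphism. Since $N_A\cap N_{A'}=N_{A\cup A'}$, (N3) follows by Mayer--Vietoris.
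\end{proof}

For $x\in\pi(\Lambda)$, let $A(x)=\{\sigma\mid x\in N_\sigma\}$. By (N1), $\Delta_{A(x)}$ is the closure of a simplex, which we call the {\bf carrier} of $x$. Then $x\in N^+_\sigma$ if and only if the carrier of $x$ is a face of $\sigma$.

\subsection{Rescaling the front}\label{sec:rescale}

By (N4), each point is the center of a chart whose coordinates include the functions listed there. Take the chart so small that it meets no other walls and that distinct clusters stay at distinct heights. Patch the Euclidean inner products on covectors with a partition of unity. The resulting metric has two properties at every $x$, since they are linear conditions that hold in each chart.
\begin{enumerate}
\item[(M1)] Distinct wall functions at $x$ have orthogonal differentials near $x$.
\item[(M2)] Let $w$ be a wall function at $x$, and let $(p,q)$ be a point pair above $x$ with $g=0$. Then $\langle\eta,dw\rangle=0$ at all nearby point pairs above $\{w=0\}$.
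\end{enumerate}
[For (M2), $\eta$ is a combination of the $d(a_p-a_{p_0})$ and of terms $t_o^{1/2}dt_o$. If $w=t_o$, that term vanishes on the wall.]

Let $\chi$ be a non-decreasing semialgebraic $C^3$ function with $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[1,\infty)$, and $\chi'(0)>0$. For small $s>0$, define $\phi_s$ near a point $x$ by
\[
\phi_s=\sum_\sigma\chi\Big(\frac{\rho_\sigma-r_\sigma}{s}\Big)+\sum_o\chi\Big(\frac{t_o}{s}\Big)+\frac12\#\{\mbox{non-cusp points above }x\},
\]
where $o$ runs over the cusp points above $x$. The last two terms smooth the function that counts half the number of sheets. For a finite cover by such neighborhoods and small $s$, these formulas agree on overlaps, since two sheets appear where $t_o>0$. So $\phi_s$ is defined on $M$. Near any given $x$, and for small $s$,
\begin{equation}\label{eq:dphi}
d\phi_s=\sum_ws^{-1}\chi'(w/s)\,dw,
\end{equation}
where the sum is over the wall functions at $x$.

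Apply the contact transformation $(x,y,z)\mapsto(x,\ e^{\phi_s}(y+z\,d\phi_s),\ e^{\phi_s}z)$, which is isotopic to the identity and does not change $\pi$. The new height function is $h=e^{\phi_s}g$, and $dh=e^{\phi_s}(\eta+g\,d\phi_s)$.

\begin{lemma}\label{lem:steep}
For small $s$ the following hold.
\begin{enumerate}
\item If a point pair has $g>0$ and $w$ is a wall function at its base point, then $\langle dh,dw\rangle>0$.
\item Every Reeb chord of the rescaled Legendrian has $g>c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case suppose that there are counterexamples with $s\to0$. We may assume that they converge to a point pair $(p,q)$ above $x$.

(1) We may also assume that $w$ is a fixed wall function at $x$. By (\ref{eq:dphi}) and (M1),
\[
e^{-\phi_s}\langle dh,dw\rangle=\langle\eta,dw\rangle+s^{-1}g\,\chi'(0)|dw|^2.
\]
If $g(p,q)>0$, the second term dominates. If $g(p,q)=0$, the first term vanishes by (M2). In both cases the sum is eventually positive.

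(2) Along the sequence we have $\eta+\sum_w\lambda_w\,dw=0$ with $\lambda_w\geq0$. By (N4) the $\lambda_w$ converge, so such a relation holds at $(p,q)$. If $g(p,q)>0$, this contradicts Lemma \ref{lem:curve}. If $g(p,q)=0$ and $p\neq q$, then $\eta=d(a_p-a_q)$, which contradicts (N4). If $p=q$, then $p$ is a cusp point and $\eta=3t_p^{1/2}dt_p$ along the sequence, with $t_p>0$. The relation then has a positive coefficient on $dt_p$. This contradicts the independence of the $dw$ near $x$.
\end{proof}

Fix such an $s$, and fix a Riemannian metric on $\Lambda$. Choose $\ell>0$, with $2\ell$ below the injectivity radius, so small that the following hold.
\begin{itemize}
\item If $p\neq q$ form a point pair at distance at most $2\ell$, they are the upper and lower points near a cusp edge. In particular, neither is a cusp point, and no third point above $\pi(p)$ is within $2\ell$ of either.
\item The $2\ell$-ball about any point above $N^+_\sigma$ lies above $O_\sigma$.
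\end{itemize}
Call a point pair {\bf short} if its points are at distance less than $\ell$. By compactness and Lemma \ref{lem:steep}, for small $\delta>0$ we have:
\begin{enumerate}
\item[(T1)] $\langle dh,dw\rangle>0$ at point pairs with $h\geq\delta$, for each wall function $w$ at the base point.
\item[(T2)] Reeb chords have $h>\delta$ and $g>c$. Point pairs of regular type above $N^+_\sigma$ have $h>\delta$.
\item[(T3)] A point pair with $|h|\leq\delta$ is short, or else its points are more than $2\ell$ apart. It is short if it lies above $N^+_\sigma$ and its type is a cusp pair.
\end{enumerate}

For a branch $P$ of a cusp cell $C$, let $t_P=((z_{C_u}-z_{C_l})/2)^{2/3}$, using the original heights. This extends the wall function of the cusp edge. For the other branches let $t_P=1$. For $\sigma$-branches $P,Q$ define the compact set
\[
Y=D_{PQ}\cap N^+_\sigma\cap\{h\geq\delta,\ t_P\geq\delta',\ t_Q\geq\delta'\},
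\]
and let $Y^-\subset Y$ be the set where one of the three inequalities is an equality. Choose $\delta$ small and then $\delta'$ small. Two applications of (H), to $h$ and to $\min(t_P,t_Q)$, together with (N3), give
\begin{equation}\label{eq:Conley}
H^*(Y,Y^-)\cong H^*_c(D_{PQ}\cap N^+_\sigma)\cong H^*_c(D_{PQ}\cap\overline\sigma).
\end{equation}
By (T1), (T2) and compactness, we may also assume:
\begin{enumerate}
\item[(T4)] For point pairs in $\overline P\times\overline Q$ above $N^+_\sigma$, the negative gradient field strictly decreases $h$ on $\{h=\delta\}$. It strictly decreases $t_P$ on $\{h\geq\delta,\ t_P\leq\delta'\}$, and likewise for $t_Q$.
\end{enumerate}

Finally, approximate $\phi_s$ and the metric by smooth ones, and make the perturbations required in Section \ref{sec:prelim}. We also make the finitely many local gradient flows Morse--Smale. Folds with normal crossings are stable maps \cite[Chapter III, \S4]{GG}. So, after applying small diffeomorphisms of $\Lambda$ and $M$, we may assume that $\pi$ is unchanged.

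We keep $g$, the wall functions, and the sets $Y,Y^-$ as they were. The function $h$ and its gradient change by a uniformly small amount. The new Reeb chords are near the old ones, since they are the double points of an immersion. Hence (T1)--(T4) persist.

\subsection{Checking the axioms}\label{sec:verify}

\begin{lemma}\label{lem:tree}
A rigid flow tree has no switches or $Y_1$-vertices. Each component of its part of height less than $\delta$ is a single flow line of short point pairs running to an end. If its positive puncture is above $N^+_\sigma$, then so is its whole part of height at least $\delta$.
\end{lemma}

\begin{proof}
The height is non-increasing away from the positive puncture. By (T2), a subtree of height less than $\delta$ contains no punctures, so its leaves are ends. Work upward from the leaves. By (T3) and continuity, shortness persists along an edge. At the first vertex reached, all outgoing point pairs would be short. By the choice of $\ell$, this rules out a splitting, a $Y_1$-vertex and a switch. So the subtree is a single flow line.

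At a switch or $Y_1$-vertex, an outgoing edge starts at a point pair of distinct points, one of which is a cusp point $o$. This point pair is not short, so its height is at least $\delta$. By (T1), the edge immediately enters $\{t_o<0\}$, where the sheets near $o$ do not exist. This is impossible. For the same reason, no edge passes through a cusp point.

Lastly, (T1) shows that an edge of height at least $\delta$ cannot leave any $N_{\sigma'}$. So it cannot leave $N^+_\sigma$.
\end{proof}

\begin{proposition}\label{prop:LCHlocal}
For the Legendrian and metric just constructed, $\ALCH$ is a local DGA. Here the carrier of a Reeb chord is the carrier of its base point, and its index is the Morse index.
\end{proposition}

\begin{proof}
By (T1), no Reeb chord has a cusp point as an endpoint.

\medskip
\noindent{\bf Checking (L1):}
Let $b$ be a chord above $N^+_\sigma$ of type $(P,Q)$. Then $P>Q$ by (T2) and (N2). Consider a rigid tree with positive puncture $b$. By Lemma \ref{lem:tree}, each edge has a constant type while its height is at least $\delta$. Each splitting replaces a type $(P',Q')$ by $(P',R)$ and $(R,Q')$.

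Each flow line of height less than $\delta$ starts at a short point pair above $N^+_\sigma$. By the choice of $\ell$, the type there is a cusp pair $(C_u,C_l)$, and the boundary path of the flow line is homotopic to a path in $\St(C)$. Record this flow line by the letter $1_C$. The word of the tree then lies in $\cB_\sigma(P,Q)$.

\medskip
\noindent{\bf Checking (L2):}
We use Observation \ref{ob:L2}. A tree whose word has length one is a single flow line. So the complex in (a) is the Morse complex of the critical points of $h$ in $D_{PQ}\cap N^+_\sigma$.

By (T1), (T2) and (T4), these critical points and the flow lines between them lie in the interior of $Y$. The flow enters $Y$ along the boundary of $N^+_\sigma$ and leaves it exactly along $Y^-$. Thus $(Y,Y^-)$ is an index pair for this isolated invariant set. The Morse complex of an isolated invariant set of a Morse--Smale gradient flow computes the homology of any such index pair \cite{Fl}. So (a) follows from (\ref{eq:Conley}).

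For (b), two flow lines leave a chord of index $1$. Suppose that its type is essential. A flow line that stays at height at least $\delta$ remains above $N^+_\sigma$ and converges to a chord of index $0$. If it drops below $\delta$, then its type is a cusp pair by (T2). It is then short from that time on by (T3), and it meets no critical point, so it runs to an end. In both cases it contributes exactly one letter of index $0$.

\medskip
\noindent{\bf Checking (L3):}
A tree with word $b_1b_2$ has exactly one splitting. No flow line leaves a local minimum, so this splitting occurs at the positive puncture $b$. The tree must therefore consist of the flow lines of types $(P,R)$ and $(R,Q)$ that start at the base point of $b$.

Conversely, consider these two flow lines. They are non-constant, since the Lagrangian projection has no triple points. By (T1) and (T2) they stay above $N^+_\sigma$ and converge to chords $b_1,b_2$. The resulting tree has formal dimension $-\ind b_1-\ind b_2$, so both indices are $0$. Hence there is exactly one tree of the required kind.
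\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dga}]
By Lemma \ref{lem:analytic} we may work in the analytic case. By Lemma \ref{lem:Alocal} and Propositions \ref{prop:unique} and \ref{prop:LCHlocal}, $\cA(\Lambda,\cE')$ is stable tame isomorphic to the contact homology DGA of a Legendrian isotopic to $\Lambda$. Lemma \ref{lem:subdivide} and isotopy invariance finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A Legendrian isotopy induces an equivalence of sheaf categories that preserves microlocal rank and, being compactly supported, acyclicity for $z\ll0$ \cite{GKS,STZ}. It also preserves the stable tame type of $\ALCH$. So we may assume that the front is generic and mild. Theorem \ref{thm:dga} identifies the equivalence classes of representations of the two DGAs, and Theorem \ref{thm:main} (1) identifies these with sheaves. For the last statement, a rank $1$ local system over $\Z/2$ is uniquely trivial.
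\end{proof}

\subsection{Closing remarks}\label{sec:closing}

The most desirable statement would be an $A_\infty$-equivalence between the holomorphic representation category and the sheaf category, for every Legendrian in $J^1M$ with a Maslov potential and over every field. Our results fall short of it in three ways.

First, we need mild fronts. They enter through the models $L_P$ and through the flow tree theorem of \cite{Ek}, which assumes them when $n>2$.

Second, Theorem \ref{thm:main} holds over any field, but Theorem \ref{thm:dga} is proved only mod $2$, as is the theorem for surfaces in \cite{RuSu}. We have not analyzed orientations. We also do not treat arbitrary topological triangulations in Theorem \ref{thm:dga}.

Third, the morphisms in $\CHD$ are defined combinatorially. We have not compared them with the $A_\infty$-operations defined from parallel copies of $\Lambda$ in \cite{NRSSZ,CNS}. For this reason Corollary \ref{cor:main} is stated for isomorphism classes.

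\end{document}
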